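\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\en}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dive}{\mathrm{div}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Optimal uncertainty principles for divergence form operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an uncertainty principle with a constant of optimal order for low energy functions of divergence form operators with measurable coefficients on convex domains. We also determine the order of the energy range in which it holds, in terms of the density of the observation set and the ellipticity contrast. In the plane we show that an uncertainty principle holds at every energy.
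\end{abstract}

\section{Introduction}

A function built from the low lying spectrum of an elliptic operator varies slowly, so it should not be able to avoid a set which is present everywhere in space. Estimates expressing this are called uncertainty principles or spectral inequalities. For the Laplacian on $\RR^d$ they go back to Logvinenko and Sereda, see \cite{Kov}, and for Lipschitz coefficients one can use Carleman estimates, see \cite{TV} and the references there. They are an important tool for random operators \cite{BK,BLS} and in control theory \cite{LR}.

If the coefficients are only measurable, unique continuation fails in dimension $d\ge3$. Stollmann and Stolz \cite{SS} showed that an uncertainty principle nevertheless holds near the bottom of the spectrum, uniformly over convex domains. This raises two questions: what is the best constant, and up to which energy is it valid? Our goal is to answer both, up to factors depending on the dimension.

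We begin with the set-up. Let $d\ge2$ and let $G\subset\RR^d$ be open and convex, possibly unbounded. Let $\ba$ be a measurable function on $G$ with values in the real symmetric $d\times d$ matrices such that
\begin{equation}\label{elliptic}
0<\eta_0\le\ba(x)\le\Lambda\eta_0 .
\end{equation}
We call $\Lambda\in[1,\infty)$ the \emph{contrast}. Let $H^G_\ba$ be the selfadjoint operator in $L^2(G)$, with Neumann boundary conditions, given by the form
\[
\en_\ba[u]:=\int_G(\ba\nabla u\mid\nabla u)\,dx\quad\mbox{on }W^{1,2}(G),
\]
and let $P_I(H^G_\ba)$ denote its spectral projections. (We omit the factor $1/2$ used in \cite{SS}.) A measurable set $B\subset G$ is \emph{$(R,\theta)$-thick} in $G$, where $R>0$ and $0<\theta\le1$, if
\[
|B\cap B_R(x)|\ge\theta\,|G\cap B_R(x)|\quad\mbox{for all }x\in G .
\]
Here $B_R(x)$ is the closed ball and $|\cdot|$ is Lebesgue measure. As in \cite{SS}, a closed set $B\subset G$ is \emph{$(R,\delta)$-relatively dense} if $B\cap B_R(x)$ contains a ball of radius $\delta$ for every $x\in G$. Such a set is $(R,\theta)$-thick with $\theta=(\delta/R)^d$. Finally, put
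\begin{equation}\label{PhiGamma}
\Phi_d(\Lambda):=\begin{cases}1,&d=2,\\ 1+\log\Lambda,&d=3,\\ \Lambda^{(d-3)/2},&d\ge4,\end{cases}
\qquad
\Gamma_d(\theta,\Lambda):=\max\Big\{\theta^{1-\frac2d},\frac1{\Phi_d(\Lambda)}\Big\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
For each $d\ge2$ there is $c>0$ with the following property. If $G\subset\RR^d$ is open and convex, $B$ is $(R,\theta)$-thick in $G$ and $\ba$ satisfies \eqref{elliptic}, then
\begin{equation}\label{eq:main}
\|f1_B\|^2\ge c\,\theta\,\|f\|^2
\end{equation}
for every $f$ in the range of $P_I(H^G_\ba)$, where $I=[0,\,c\,\eta_0R^{-2}\,\Gamma_d(\theta,\Lambda)]$.
\end{theorem}

Theorem~1.1 of \cite{SS} treats relatively dense sets in $d\ge3$. Its energy range is of order $\eta_0\delta^{d-2}R^{-d}$, which is the first entry of the maximum in \eqref{PhiGamma}. Its constant falls short of $\theta$ by a squared logarithm and involves the inradius of $G$. Theorem~\ref{main} removes these losses. More importantly, its energy range does not shrink to zero with $\theta$, and for $d=2$ it depends neither on $\theta$ nor on $\Lambda$.

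Constant functions show that the order $\theta$ in \eqref{eq:main} is best possible. The energy range is best possible as well, jointly in the density and the contrast:

\begin{theorem}\label{sharp}
Let $d\ge2$ and $0<\varepsilon<1$. There are $\delta_0,C>0$, depending only on $d$, and $C_\varepsilon$, depending only on $d$ and $\varepsilon$, such that the following holds for all $\eta_0,R>0$, $\Lambda\ge1$ and $0<\delta\le\delta_0R$, with $\theta=(\delta/R)^d$.
\begin{itemize}
\item[(a)] Let $E=C_\varepsilon\eta_0R^{-2}\Gamma_d(\theta,\Lambda)$. There are a cube $G$, an $(R,\delta)$-relatively dense $B\subset G$, a scalar $\ba$ satisfying \eqref{elliptic} and $f\ne0$ in the range of $P_{[0,E]}(H^G_\ba)$ such that
\[
\|f1_B\|^2\le\varepsilon\,\theta\,\|f\|^2 .
\]
\item[(b)] If $\Lambda$ is sufficiently large in terms of $d$, $\varepsilon$ and $\theta$, the same is true with $E=C\eta_0\delta^{d-2}R^{-d}$.
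\end{itemize}
\end{theorem}

By (b), beyond a multiple of the energy range of \cite{SS} there is no uncertainty principle whatsoever with a constant independent of the contrast. One may still ask for an estimate at every energy, with a constant depending on the energy and the contrast. For $d\ge3$ this is false. Filonov \cite{Fi} found a uniformly elliptic divergence form operator in $\RR^3$ with a compactly supported eigenfunction. After scaling, and adding $d-3$ idle variables, this gives a Neumann eigenfunction on a cube which vanishes on a relatively dense set and has eigenvalue of order $\eta_0R^{-2}$. In the plane the answer is positive:

\begin{theorem}\label{plane}
Let $G\subset\RR^2$ be open and convex, let $\ba$ satisfy \eqref{elliptic}, and let $B\subset G$ be measurable with $|B\cap B_R(x)|\ge\theta R^2>0$ for all $x\in G$. For every $E>0$ there is $\kappa>0$, depending only on $\theta$, $\Lambda$ and $ER^2/\eta_0$, such that
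\[
\|f1_B\|^2\ge\kappa\|f\|^2
\]
for every $f$ in the range of $P_{[0,E]}(H^G_\ba)$.
\end{theorem}

This covers all relatively dense sets and all thick subsets of $G=\RR^2$. For $d=1$ we refer to \cite{AE}. Two points are left open. The constant in Theorem~\ref{plane} comes from a compactness argument and is not explicit. Also, for $d\ge3$ and fixed large $\Lambda$, we do not decide whether some constant much smaller than $\theta$ survives between the energies $\eta_0R^{-2}\Gamma_d$ and $\eta_0R^{-2}$.

Let us compare with other work. B\"ottcher, Stollmann and Tautenhahn \cite{BST} extended the low energy principle to thick potentials. They note that, for irregular coefficients, estimates at all energies seem out of reach of standard methods. Lenz and Stollmann \cite{LS} used local Poincar\'e inequalities to obtain a constant of order $\theta$ in a very general setting. In our situation their energy range is of order $\eta_0R^{-2}\theta$. Mukherjee \cite{Mu} proved inequalities for equilibrium measures on closed manifolds, in a range proportional to a relative capacity. These arguments rest on lower bounds for quadratic forms. They therefore cannot pass the bottom of the spectrum of the Dirichlet problem outside $B$, which for a lattice of small balls in $d\ge3$ is of order $\delta^{d-2}R^{-d}$.

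Energy ranges that do not depend on the density are known from sampling theory, see Filbir and Mhaskar \cite{FM} and Coulhon, Kerkyacharian and Petrushev \cite{CKP}. There the constants come from the continuity of the heat kernel, which for our operators means from the De~Giorgi--Nash H\"older exponent. What is new in the second entry of $\Gamma_d$ is thus the exact order of such a range, rather than its existence. We do not use H\"older continuity at all.

The proof of Theorem~\ref{main} has three parts. In Section~\ref{sec:local} we bound a solution pointwise by its energy, at the cost of a factor $\Phi_d(\Lambda)$. We use De~Giorgi's iteration together with an idea of Bella and Schäffner \cite{BS1,BS2}, who gain one dimension by adapting the cutoff to the solution and applying the Sobolev inequality on spheres. We work with hyperplane sections instead. These are convex, which makes the bound uniform up to the boundary of every convex set, however thin. In Section~\ref{sec:osc} we deduce an estimate for the local oscillations of low energy functions. Section~\ref{sec:uncert} concludes with a local to global argument of the kind used in \cite{LS} and in sampling theory. Theorems~\ref{sharp} and \ref{plane} are proved in Sections~\ref{sec:trees} and \ref{sec:plane}.

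\section{Pointwise bounds for Neumann solutions on convex domains at large contrast}\label{sec:local}

Dividing $\ba$ by $\eta_0$, we assume from now on that $\eta_0=1$. We write $H=H^G_\ba$ and $\Phi=\Phi_d(\Lambda)$. Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $d$ and may change from line to line. The mean value of $u$ over a set $A$ is denoted by $\av{u}_A$.

Let $Q_r(x):=x+(-r,r)^d$ and, for $x\in G$, $K_r(x):=G\cap Q_r(x)$. We omit $x$ if $x=0$. By convexity,
\begin{equation}\label{doubling}
|K_{tr}(x)|\le t^d|K_r(x)|\quad\mbox{for }t\ge1 .
\end{equation}
We will often use the Sobolev--Poincar\'e inequality in the following form, see Appendix~\ref{app}. Let $K\subset\RR^m$ be open and convex with diameter at most $D$. Let $2\le s<\infty$, with $s\le2m/(m-2)$ if $m\ge3$. Then for $u\in W^{1,2}(K)$
\begin{equation}\label{sobolev}
\av{|u-\av{u}_K|^s}_K^{2/s}\le\sigma_{m,s}D^2\av{|\nabla u|^2}_K,\qquad
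\sigma_{m,s}=\begin{cases}C_m,&m\ne2,\\ C_2\,s,&m=2,\end{cases}
\end{equation}
where $C_m$ depends only on $m$. We start with a geometric observation.

\begin{lemma}\label{sections}
Let $K\subset Q_2$ be open and convex with $0\in K$. Let $\nu\in\{\pm e_1,\dots,\pm e_d\}$ and $h:=\sup_{x\in K}(\nu\mid x)$. For $1\le t<h$ the section $S_t:=\{x\in K:(\nu\mid x)=t\}$ has $(d-1)$-dimensional measure
\[
|S_t|\ge4^{-d}(h-t)^{d-1}|K| .
\]
\end{lemma}

\begin{proof}
There is $t_0$ with $|S_{t_0}|\ge|K|/4$. If $t\ge t_0$, consider the cone over $S_{t_0}$ whose vertex is a point of $\overline K$ at height $h$. It shows that $S_t$ contains a copy of $S_{t_0}$ scaled by $(h-t)/(h-t_0)\ge(h-t)/4$. If $t<t_0$, use the vertex $0$. The scaling factor is then $t/t_0\ge1/2\ge(h-t)/4$.
\end{proof}

On these sections we use the exponent
\[
q:=4+\log\Lambda\quad(d=2,3),\qquad q:=\frac{2(d-1)}{d-3}\quad(d\ge4),
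\]
and we put $\alpha:=q/2-1$. In all cases $\alpha\ge2/d$ and $q/2\le d\alpha$. By \eqref{sobolev} with $m=d-1$, each section $S=S_t$ satisfies
\begin{equation}\label{slicesob}
\av{|w|^q}_S^{2/q}\le\sigma\av{|\nabla w|^2+|w|^2}_S ,
\end{equation}
where $\sigma=C$ for $d\ne3$ and $\sigma=Cq$ for $d=3$. The function $\Phi$ enters through
\begin{equation}\label{whyPhi}
\Lambda\sigma^{q/2}\le(C\Phi)^\alpha .
\end{equation}
For $d\ge4$ this holds because $\Phi^\alpha=\Lambda$. For $d=2,3$ it follows from $\max\{\Lambda,q\}\le e^q\le e^{4\alpha}$, using for $d=3$ also that $q^{q/2}=q\cdot q^\alpha\le q(4\Phi)^\alpha$.

\begin{lemma}[Adapted cutoff]\label{cutoff}
Let $0\in G$, $1\le r<r+\rho\le2$ and $K:=K_{r+\rho}$. Let $0\le w\in W^{1,2}(K)$ and
\[
\frac1{|K_2|}\int_K(|\nabla w|^2+w^2)\le Y .
\]
Then there is a Lipschitz function $\chi:\RR^d\to[0,1]$, equal to $1$ on $Q_r$ and to $0$ outside $Q_{r+\rho}$, such that
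\begin{equation}\label{eq:cutoff}
\frac{\Lambda}{|K_2|}\int_K|\nabla\chi|^2(w-\rho)_+^2\le Y\big(C\rho^{-d(d+2)}\Phi Y\big)^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $Y>0$. We take $\chi(x)=\prod_\nu\chi_\nu((\nu\mid x))$, where $\nu$ runs through $\pm e_1,\dots,\pm e_d$ and each $\chi_\nu:\RR\to[0,1]$ is Lipschitz, equal to $1$ on $(-\infty,r]$ and to $0$ on $[r+\rho,\infty)$. Then $|\nabla\chi(x)|^2\le\sum_\nu\chi_\nu'((\nu\mid x))^2$, so the directions can be treated separately.

Fix $\nu$ and let $h$ and $S_t$ be as in Lemma~\ref{sections}. If $h<r+\rho$, choose $\chi_\nu=1$ on $(-\infty,\max\{h,r\}]$. This direction then contributes nothing to \eqref{eq:cutoff}.

Now let $h=r+\rho$. For almost every $t$ the restriction of $w$ lies in $W^{1,2}(S_t)$. Let $T$ be the set of those $t\in(r,r+\rho/2)$ for which, in addition,
\[
\frac1{|K_2|}\int_{S_t}(|\nabla w|^2+w^2)\le\frac{4Y}{\rho}.
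\]
Chebyshev's inequality gives $|T|\ge\rho/4$. Put $\chi_\nu(t):=|T\cap(t,\infty)|/|T|$. Then $\chi_\nu'$ vanishes a.e.\ outside $T$, and $\int(\chi_\nu')^2\le4/\rho$.

For $t\in T$ we have $m_t:=|S_t|/|K_2|\ge c\rho^{d-1}$, by Lemma~\ref{sections} and \eqref{doubling}. Since $(w-\rho)_+^2\le\rho^{2-q}w^q$, we get from \eqref{slicesob}
\[
\frac1{|K_2|}\int_{S_t}(w-\rho)_+^2\le\rho^{2-q}m_t^{1-q/2}\Big(\frac{4\sigma Y}{\rho}\Big)^{q/2}\le\rho^2\big(C\sigma\rho^{-d-2}Y\big)^{q/2}.
\]
Multiply by $(\chi_\nu')^2$, integrate over $t$ and sum over $\nu$. This bounds the left side of \eqref{eq:cutoff} by $\Lambda(C\sigma\rho^{-d-2}Y)^{q/2}$. The assertion follows from \eqref{whyPhi} and $q/2\le d\alpha$.
\end{proof}

The main result of this section is

\begin{theorem}\label{local}
Let $x\in G$. Let $u\in W^{1,2}(K_3(x))$ and $g\in L^\infty(K_2(x))$ be real valued, and assume that
\begin{equation}\label{weak}
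\int(\ba\nabla u\mid\nabla\varphi)=\int g\varphi
\end{equation}
for all real $\varphi\in W^{1,2}(G)$ which vanish outside $K_2(x)$. Then
\begin{equation}\label{eq:local}
\|u\|^2_{L^\infty(K_1(x))}\le C\,\Phi_d(\Lambda)\,\av{(\ba\nabla u\mid\nabla u)+u^2}_{K_2(x)}+\|g\|^2_{L^\infty(K_2(x))} .
\end{equation}
\end{theorem}

\begin{proof}
Let $x=0$. By homogeneity we may assume that the right side of \eqref{eq:local} equals $1$, with a constant $C$ to be fixed at the end. In particular $|g|\le1$. For $j\ge0$ put
\[
r_j:=1+2^{-j},\qquad w_j:=(u-1+2^{-j})_+,
\]
\[
Y_j:=\frac1{|K_2|}\int_{K_{r_j}}\big((\ba\nabla w_j\mid\nabla w_j)+w_j^2\big).
\]
With $\rho=2^{-j-1}$ we have $r_j=r_{j+1}+\rho$ and $w_{j+1}=(w_j-\rho)_+$. Let $\chi$ be given by Lemma~\ref{cutoff} for $r=r_{j+1}$, $w=w_j$ and $Y=Y_j$. Inserting $\varphi=\chi^2w_{j+1}$ in \eqref{weak} and using Cauchy--Schwarz gives
\[
\int_G\chi^2(\ba\nabla w_{j+1}\mid\nabla w_{j+1})\le4\Lambda\int_G|\nabla\chi|^2w_{j+1}^2+2\int_G\chi^2w_{j+1}.
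\]
The first term on the right is controlled by \eqref{eq:cutoff}. For the lower order terms let $p=2+4/d$. Then $w_{j+1}^2+2w_{j+1}\le3\rho^{1-p}w_j^p$, so that \eqref{sobolev} on $K_{r_j}$ and \eqref{doubling} yield
\[
\frac1{|K_2|}\int_{K_{r_j}}(w_{j+1}^2+2w_{j+1})\le C\rho^{1-p}Y_j^{1+2/d}.
\]
As $\Phi\ge1$, there is therefore $b\ge1$, depending only on $d$, such that $Z_j:=b^{j+1}\Phi Y_j$ satisfies $Y_{j+1}\le Y_j(Z_j^\alpha+Z_j^{2/d})$. This means that
\[
Z_{j+1}\le bZ_j\big(Z_j^\alpha+Z_j^{2/d}\big).
\]
Since $\alpha\ge2/d$, we obtain $Z_{j+1}\le Z_j/2$ whenever $Z_j\le(4b)^{-d/2}$. If the constant in \eqref{eq:local} is $C=b(4b)^{d/2}$, this condition holds for $j=0$ and hence for all $j$. Thus $Y_j\to0$, which gives $u\le1$ a.e.\ on $K_1$. The same argument applies to $-u$.
\end{proof}

\section{An oscillation estimate for spectral subspaces at low energy}\label{sec:osc}

Fix a maximal set $\Sigma\subset G$ whose points have mutual distance at least $1$ in the maximum norm $|\cdot|_\infty$. The sets $K_1(z)$, $z\in\Sigma$, cover $G$, and every cube $Q_3(x)$ contains at most $7^d$ points of $\Sigma$. In particular, the sets $K_2(z)$ have bounded overlap. Put $v_z:=|K_1(z)|$, $f_z:=\av{f}_{K_2(z)}$ and
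\[
\|f\|_*^2:=\sum_{z\in\Sigma}v_z\|f\|^2_{L^\infty(K_1(z))},\qquad
O(f):=\sum_{z\in\Sigma}v_z\|f-f_z\|^2_{L^\infty(K_1(z))}.
\]
Each $K_2(z)$ is covered by the sets $K_1(z')$ with $z'\in\Sigma\cap Q_3(z)$. For these $z'$ we have $v_z\le|K_4(z')|\le4^dv_{z'}$. Therefore
\begin{equation}\label{neighbors}
\sum_{z\in\Sigma}v_z\|f\|^2_{L^\infty(K_2(z))}\le C\|f\|_*^2 .
\end{equation}

Let $\cH_E$ be the space of real valued functions in the range of $P_{[0,E]}(H)$. It is invariant under $H$. Since $H$ commutes with complex conjugation, it suffices to prove our uncertainty principles on $\cH_E$. We first need a crude bound.

\begin{lemma}\label{apriori}
If $E\le1$, then $\|f\|_*^2\le C\,\Phi_{d+1}(\Lambda)\|f\|^2$ for all $f\in\cH_E$.
\end{lemma}

\begin{proof}
We use the familiar device of adding a variable. The function $t\mapsto F(\cdot,t):=\cosh(t\sqrt H)f$ is smooth with values in $W^{1,2}(G)$, and $\partial_t^2F=HF$. Hence $F$ satisfies \eqref{weak} on the convex set $G\times\RR$, with the matrix $\ba\oplus1$ and $g=0$. By the spectral theorem,
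\[
\int_{-2}^2\big(\en_\ba[F(\cdot,t)]+\|\partial_tF(\cdot,t)\|^2+\|F(\cdot,t)\|^2\big)\,dt\le C\|f\|^2 .
\]
Continuity in $t$ gives $\|f\|_{L^\infty(K_1(z))}\le\|F\|_{L^\infty(K_1(z)\times(-1,1))}$. Now apply Theorem~\ref{local} in dimension $d+1$ at the points $(z,0)$, multiply by $v_z$ and sum over $z\in\Sigma$.
\end{proof}

Only the finiteness of this constant will matter.

\begin{prop}\label{osc}
There is $c_0\in(0,1]$, depending only on $d$, such that for $\Phi E\le c_0$ and $f\in\cH_E$
\[
O(f)\le C\,\Phi E\,\|f\|^2 .
\]
\end{prop}

\begin{proof}
Let $M$ be the smallest constant with $\|f\|_*^2\le M\|f\|^2$ on $\cH_E$. It is finite by Lemma~\ref{apriori}. For $f\in\cH_E$ we apply Theorem~\ref{local} to $u=f-f_z$ and $g=Hf\in\cH_E$. By \eqref{sobolev} and $\ba\ge1$, the mean of $u^2$ in \eqref{eq:local} is at most $C$ times that of $(\ba\nabla f\mid\nabla f)$. Summing over $z$ and using \eqref{neighbors}, we find
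\begin{equation}\label{absorb}
O(f)\le C\Phi\,\en_\ba[f]+C\|Hf\|_*^2\le C(\Phi E+ME^2)\|f\|^2 .
\end{equation}
On the other hand,
\[
\|f\|_*^2\le2O(f)+2\sum_zv_zf_z^2\le2O(f)+C\|f\|^2 .
\]
Together these give $M\le C(1+ME^2)$. Since $E\le c_0$ and $M<\infty$, it follows that $M\le C$ if $c_0$ is small enough. Insert this in \eqref{absorb} and use $E^2\le\Phi E$.
\end{proof}

\section{The optimal Uncertainty Principle: Proof of Theorem~\ref{main}}\label{sec:uncert}

\begin{proof}[Proof of Theorem~\ref{main}]
By scaling we may take $R=1$. For $z\in\Sigma$ put $A_z:=B\cap K_1(z)$. Thickness and \eqref{doubling} give
\begin{equation}\label{Az}
|A_z|\ge\theta\,|G\cap B_1(z)|\ge\theta\,|K_{1/\sqrt d}(z)|\ge c\,\theta\,|K_2(z)| .
\end{equation}
Let $f\in W^{1,2}(G)$ be real valued. By \eqref{sobolev} with $s=2$,
\[
\|f\|^2\le\sum_z\int_{K_1(z)}f^2\le2\sum_zv_zf_z^2+C\|\nabla f\|^2 .
\]
Moreover, $f_z^2\le2\av{f^2}_{A_z}+2\av{(f-f_z)^2}_{A_z}$. With \eqref{Az} we arrive at
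\begin{equation}\label{basic}
\|f\|^2\le\frac C\theta\|f1_B\|^2+C\|\nabla f\|^2+C\,D(f),
\end{equation}
where $D(f):=\sum_zv_z\av{(f-f_z)^2}_{A_z}$.

We estimate $D(f)$ in two ways. First, $D(f)\le O(f)$. Thus, by Proposition~\ref{osc}, the last two terms in \eqref{basic} add up to at most $\frac12\|f\|^2$ if $f\in\cH_E$ and $E\le c/\Phi$ with $c$ small. This proves \eqref{eq:main} in that range, and settles the case $d=2$.

Second, let $d\ge3$ and $s=2d/(d-2)$. H\"older's inequality, \eqref{Az} and \eqref{sobolev} show that
\[
\av{(f-f_z)^2}_{A_z}\le\Big(\frac{|K_2(z)|}{|A_z|}\Big)^{2/s}\av{|f-f_z|^s}^{2/s}_{K_2(z)}\le C\theta^{\frac2d-1}\av{|\nabla f|^2}_{K_2(z)} .
\]
Consequently
\begin{equation}\label{form}
\|f\|^2\le\frac C\theta\|f1_B\|^2+C\theta^{\frac2d-1}\|\nabla f\|^2 .
\end{equation}
For $f\in\cH_E$ with $E\le c\,\theta^{1-2/d}$ the last term is again at most $\frac12\|f\|^2$. This completes the proof.
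\end{proof}

Inequality \eqref{form} holds for all $f\in W^{1,2}(G)$. So we also obtain the following strengthening of Corollary~4.2 in \cite{SS}.

\begin{corollary}
Let $d\ge3$, let $B$ be $(R,\theta)$-thick in the open convex set $G$, and let $H^G$ be the Neumann Laplacian on $G$. Then \eqref{eq:main} holds on the range of $P_I(H^\sharp)$, $I=[0,c\,\eta_0R^{-2}\theta^{1-2/d}]$, for every selfadjoint operator with $H^\sharp\ge\eta_0H^G$ in the form sense.
\end{corollary}

\section{Highly conducting trees: Proof of Theorem~\ref{sharp}}\label{sec:trees}

The idea is to connect all balls of $B$ to the origin by a tree of thin wires on which $\ba=\Lambda$. An odd eigenfunction is then nearly zero on the whole tree, while its eigenvalue is bounded by the capacity of the tree per unit volume. Thin conductors are a known source of nonlocal effects in homogenization \cite{BB} and of irregular solutions \cite{FSS}. To reach the right power of $\Lambda$ we let the wires merge and thicken at dyadic scales.

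In this section we scale to $R=2\sqrt d$, and $\theta=(\delta/R)^d$. For $0<r<1$ let
\[
\tau(r):=\frac1{\log(1/r)}\quad(d=3),\qquad\tau(r):=r^{d-3}\quad(d\ge4).
\]
This is the order of the capacity per unit length of a wire of radius $r$.

\begin{prop}\label{tree}
Let $d\ge3$. There are $r_*\in(0,1/e)$ and $C_1\ge1$, depending only on $d$, with the following property. If $0<r\le r_*$, $0<\delta^{d-2}\le\tau(r)$ and $\Lambda\ge1$, then there are a cube $G$, an $(R,\delta)$-relatively dense $B\subset G$, a function $\ba:G\to\{1,\Lambda\}$ and an eigenfunction $f$ of $H^G_\ba$ with eigenvalue $\lambda$ such that
\[
\lambda\le C_1\tau(r),\qquad\|f1_B\|^2\le\frac{C_1}{\Lambda r^2}\,\theta\,\|f\|^2 .
\]
\end{prop}

\begin{proof}
\textbf{1st step: the tree.} Let $L=2^n$ be the smallest power of $2$ with $L^{-2}\ {\le}\ \tau(r)$, and let $G:=Q_L$. Put
\[
s:=\max\{r,2\delta\},\qquad r_j:=r\,2^{jd/(d-2)},\qquad N_j:=G\cap2^j\ZZ^d\qquad(0\le j\le n).
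\]
Then $N_n=\{0\}$ and
\begin{equation}\label{thin}
2^{-j}r_j=r\,2^{2j/(d-2)}\le Cr\,\tau(r)^{-1/(d-2)}\to0\quad\mbox{as }r\to0 .
\end{equation}
For small $r_*$ we thus have $r_j\le2^j/8$ and $s\le1/4$.

For $j<n$ define $\pi_j:N_j\to N_{j+1}$ by rounding each coordinate towards zero. Join $z\in N_j$ to $\pi_jz$ by the path $\gamma_{j,z}$ which changes the coordinates one after the other. It consists of at most $d$ segments of length $2^j$. Let $\gamma_{n,0}:=\{0\}$ and
\[
T_{j,z}:=\gamma_{j,z}+Q_{r_j},\qquad T:=\bigcup_{j=0}^n\bigcup_{z\in N_j}T_{j,z}\ \cup\bigcup_{z\in N_0}Q_s(z)\subset G .
\]
We have $|T_{j,z}|\le C2^jr_j^{d-1}$, and for fixed $j$ these sets have bounded overlap. Set $\ba=\Lambda$ on $T$ and $\ba=1$ elsewhere. The construction is symmetric under $x_1\mapsto-x_1$.

\medskip
\noindent\textbf{2nd step: the eigenvalue.} We claim that, for small $r_*$, there is a Lipschitz function $\psi:G\to[0,1]$ which is even in $x_1$, equals $1$ on $T$ and satisfies
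\begin{equation}\label{psi}
\av{|\nabla\psi|^2}_G\le C\tau(r),\qquad|\{\psi\ne0\}|\le|G|/12 .
\end{equation}
We obtain $\psi$ as the maximum of finitely many cutoff functions, so that its Dirichlet integral is at most the sum of theirs. Let $\phi(t):=\min\{1,(2-t)_+\}$. For the cubes $Q_s(z)$ we use $\phi(|x-z|_\infty/s)$. These contribute at most $Cs^{d-2}\le C\tau(r)$ to the mean in \eqref{psi}.

If $d\ge4$, we use $\phi(\dist_\infty(x,\gamma_{j,z})/r_j)$ for $T_{j,z}$. Since $\#N_j\le2^{-jd}|G|$, the total contribution is at most
\[
C\sum_j2^{-j(d-1)}r_j^{d-3}=Cr^{d-3}\sum_j2^{-2j/(d-2)}\le C\tau(r).
\]
These functions are supported in a fraction at most $C\sum_j(2^{-j}r_j)^{d-1}\le C(2^{-n}r_n)^{d-1}$ of $G$.

If $d=3$, all paths lie in the union $X$ of the axis parallel lines through $\ZZ^3$, and $r_j\le rL^3\le r^{3/4}$ for small $r_*$. We use the function of $t=\dist_\infty(x,X)$ which is $1$ for $t\le r^{3/4}$, is $0$ for $t\ge r^{1/2}$, and is affine in $\log t$ in between. It contributes at most $C/\log(1/r)$ and is supported in a fraction at most $Cr$ of $G$.

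By \eqref{thin}, and since $s\to0$ as $r\to0$, the claim follows in both cases.

The function $u=(1-\psi)x_1/L$ is odd in $x_1$ and vanishes on $T$. By \eqref{psi},
\[
\en_\ba[u]=\|\nabla u\|^2\le C\tau(r)|G|,\qquad\|u\|^2\ge\Big(\frac13-\frac1{12}\Big)|G| .
\]
The operator $H$ has compact resolvent and commutes with the reflection in $x_1$. Hence it has a real eigenfunction $f$, odd in $x_1$, with eigenvalue $\lambda\le C\tau(r)$. In particular,
\begin{equation}\label{J}
J:=\int_T|\nabla f|^2\le\frac{\lambda}{\Lambda}\|f\|^2\le\frac{Cr^{d-3}}{\Lambda}\|f\|^2 .
\end{equation}

\medskip
\noindent\textbf{3rd step: $f$ is small at the leaves.} For concentric cubes $Q\subset Q'\subset G$, where $Q$ has side $2\rho$, inequality \eqref{sobolev} with exponent $2d/(d-2)$ and H\"older's inequality give
\begin{equation}\label{concentric}
|\av{f}_{Q'}-\av{f}_Q|^2\le\av{|f-\av{f}_Q|^2}_{Q'}\le C\rho^{2-d}\int_{Q'}|\nabla f|^2 .
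\end{equation}
For $z\in N_j$ let $m_j(z)$ be the mean of $f$ over $Q_{r_j}(z)$. When this cube slides along $\gamma_{j,z}$, the mean changes by at most
\[
Cr_j^{1-d}\int_{T_{j,z}}|\nabla f|\le C\Big(2^jr_j^{1-d}\int_{T_{j,z}}|\nabla f|^2\Big)^{1/2}.
\]
At the endpoint we pass to $Q_{r_{j+1}}(\pi_jz)\subset T$ by \eqref{concentric}. As $\pi_j$ is at most $3^d$ to one, this yields
\[
\sum_{z\in N_j}|m_j(z)-m_{j+1}(\pi_jz)|^2\le C2^jr_j^{1-d}J .
\]
A point of $N_j$ has at most $2^{(j+1)d}$ preimages in $N_0$ under $\pi_{j-1}\circ\dots\circ\pi_0$. Also, $m_n(0)=0$ because $f$ is odd. Telescoping and the triangle inequality in $\ell^2(N_0)$ give
\begin{align*}
\Big(\sum_{z\in N_0}m_0(z)^2\Big)^{1/2}&\le C\sum_{j<n}\big(2^{j(d+1)}r_j^{1-d}J\big)^{1/2}\\
&=C(r^{1-d}J)^{1/2}\sum_{j<n}2^{-j/(d-2)} .
\end{align*}
Using \eqref{concentric} for $Q_r(z)\subset Q_s(z)$ and then \eqref{J}, we conclude that
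\begin{equation}\label{leaves}
\sum_{z\in N_0}\av{f^2}_{Q_s(z)}\le Cr^{1-d}J\le\frac{C}{\Lambda r^2}\|f\|^2 .
\end{equation}
Finally, $\delta\le s/2$. Averaging over the centers shows that there is $y_z\in Q_{s/2}(z)$ with $\av{f^2}_{B_\delta(y_z)}\le2^d\av{f^2}_{Q_s(z)}$. The set $B:=\bigcup_{z\in N_0}B_\delta(y_z)$ is $(R,\delta)$-relatively dense in $G$, and \eqref{leaves} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose $\delta_0$ so small that $\delta\le1/3$ and, if $d\ge3$, $\delta^{d-2}\le\tau(r_*)$.

We first give an example with energy at most $C_\varepsilon$. Take $G=Q_1$, $B=B_\delta(0)$, $\ba=1$ and $f=\sin^k(\pi x_1/2)$. This is a combination of Neumann eigenfunctions with eigenvalues at most $(k\pi/2)^2$. We have $f^2\le4^{-k}$ on $B$ and $f^2\ge2^{-k}$ for $|x_1|\ge1/2$. Hence $\|f1_B\|^2\le C2^{-k}\theta\|f\|^2$. For suitable $k$ this proves (a) whenever $\Gamma_d$ is bounded below in terms of $d$ and $\varepsilon$, in particular for $d=2$.

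For (b) in $d=2$ keep $G$ and $B$, and put $\ba=\Lambda$ on $B$ and $\ba=1$ elsewhere. The trial function $\mathrm{sgn}(x_1)(|x_1|-\frac12)_+$ shows that there is an eigenfunction $f$, odd in $x_1$, with eigenvalue at most $C$. Its mean over $B$ vanishes, so $\|f1_B\|^2\le C\delta^2\int_B|\nabla f|^2\le C\theta\Lambda^{-1}\|f\|^2$.

Now let $d\ge3$. Define $r_\delta\le r_*$ by $\tau(r_\delta)=\delta^{d-2}$, and put
\[
A:=(C_1/\varepsilon)^{1/2},\qquad r:=\max\{r_\delta,A\Lambda^{-1/2}\}.
\]
If $r>r_*$, then $\Lambda<(A/r_*)^2$ and the first example applies. Otherwise Proposition~\ref{tree} provides an eigenfunction with $\|f1_B\|^2\le\varepsilon\theta\|f\|^2$ and $\lambda\le C_1\tau(r)$.

If $r=r_\delta$, which is the case for all large $\Lambda$, then $\lambda\le C_1\delta^{d-2}$. This proves (b), and also (a) in this case. If $r=A\Lambda^{-1/2}$, then $\tau(r)=A^{d-3}/\Phi$ for $d\ge4$, and $\tau(r)\le(3+2\log A)/\Phi$ for $d=3$. This completes the proof of (a).
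\end{proof}

\section{All energies in the plane: Proof of Theorem~\ref{plane}}\label{sec:plane}

The usual way to pass from single solutions to spectral subspaces is to add a variable. Here that would lead to a three dimensional equation, for which unique continuation is not available. Instead we treat short energy intervals first, and then show that smallness on $B$ is preserved by the functional calculus.

We take $R=1$ and write $\mathcal Lu:=-\dive\ba\nabla u$ in the sense of distributions. All functions are real valued, and $\|\cdot\|_{1,2}$ is the $W^{1,2}$-norm. In this section $C$ may depend on $\Lambda$. We use two known results.

\begin{itemize}
\item[(U)] \emph{Strong unique continuation} (Alessandrini \cite[Theorem~1.1]{Al}). Let $K\subset\RR^2$ be open and connected, $\lambda\in\RR$, and let $u\in W^{1,2}_{\rm loc}(K)$ solve $\mathcal Lu=\lambda u$. If there is $x\in K$ with $\int_{B_r(x)}u^2=O(r^k)$ as $r\to0$ for every $k$, then $u=0$.
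\item[(G)] \emph{Compactness for $G$-convergence} (Spagnolo, Murat and Tartar, see \cite[Chapter~5]{JKO}). Given symmetric matrix functions $1\le\ba_n\le\Lambda$ on $Q_1$, there are a subsequence and a symmetric $1\le\ba\le\Lambda$ with the following property. If $U\subset Q_1$ is open, $u_n\to u$ weakly in $W^{1,2}(U)$ and $-\dive\ba_n\nabla u_n\to h$ in $L^2(U)$, then $-\dive\ba\nabla u=h$ in $U$.
\end{itemize}

The density point argument in the next lemma is modelled on \cite{FG}.

\begin{lemma}\label{zeros}
Let $K\subset\RR^2$ be open and connected, $u\in W^{1,2}_{\rm loc}(K)$, $\mathcal Lu=h\in L^2_{\rm loc}(K)$ and $Z:=\{u=0\}$.
\begin{itemize}
\item[(a)] $h=0$ a.e.\ on $Z$.
\item[(b)] If $h=\lambda u$ with $\lambda\in\RR$, and $|Z|>0$, then $u=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Almost every $x\in Z$ is a density point of $Z$ and a Lebesgue point of $h$ and $h^2$. Fix such an $x$, and put $m(r):=\av{u^2}^{1/2}_{B_r(x)}$ and $n(r):=\av{h^2}^{1/2}_{B_r(x)}$. Caccioppoli's inequality reads
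\begin{equation}\label{cacc}
r^2\av{|\nabla u|^2}_{B_r(x)}\le C\big(m(2r)^2+r^2n(2r)m(2r)\big).
\end{equation}
By H\"older's inequality, $m(r)\le\av{1-1_Z}_{B_r(x)}^{1/4}\av{u^4}_{B_r(x)}^{1/4}$. With \eqref{sobolev} and \eqref{cacc} this gives
\begin{equation}\label{decay}
m(r)\le\omega(r)\big(m(2r)+r^2n(2r)\big),\qquad\omega(r)\to0\mbox{ as }r\to0 .
\end{equation}

Since $n$ is bounded for small $r$, iterating \eqref{decay} shows that $m(r)/r^2$ is bounded. A further application gives $m(r)=o(r^2)$, and so $\av{|\nabla u|^2}_{B_r(x)}=o(r^2)$ by \eqref{cacc}. Now test the equation with $r^{-2}\varphi((\cdot-x)/r)$, where $\varphi$ is smooth, supported in $B_1(0)$ and of integral $1$. Letting $r\to0$ yields $h(x)=0$, which proves (a).

In case (b) we have $n=|\lambda|m$. Then \eqref{decay} gives $m(r)=O(r^k)$ for every $k$, and (U) applies.
\end{proof}

\begin{prop}\label{compact}
For $\varepsilon,\theta,E>0$ and $\Lambda\ge1$ there is $N$ with the following property. Let $K\subset Q_1$ be open and convex, $S\subset K$ measurable with $|S|\ge\theta$, and $1\le\ba\le\Lambda$ on $K$. If $u$ and $\mathcal Lu$ belong to $W^{1,2}(K)$ and $\lambda\in[0,E]$, then
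\begin{align}
\|u\|_{L^2(K)}&\le\varepsilon\|u\|_{1,2}+N\big(\|u\|_{L^2(S)}+\|(\mathcal L-\lambda)u\|_{L^2(K)}\big),\label{loc1}\\
\|\mathcal Lu\|_{L^2(S)}&\le\varepsilon\big(\|u\|_{1,2}+\|\mathcal Lu\|_{1,2}\big)+N\|u\|_{L^2(S)} .\label{loc2}
\end{align}
\end{prop}

\begin{proof}
Suppose that one of the inequalities fails for every $N=n\in\mathbb N$, with data $K_n$, $S_n$, $\ba_n$, $\lambda_n$, $u_n$. Extend $\ba_n$ to $Q_1$ by the identity. Passing to a subsequence, we may assume that $\lambda_n\to\lambda$ and that $\ba_n\to\ba$ in the sense of (G). By Blaschke's selection theorem we may also assume that $\overline{K_n}$ converges in the Hausdorff metric to a convex body. Its interior $K$ satisfies $|K|=\lim|K_n|\ge\theta$, and every compact subset of $K$ lies in $K_n$ for large $n$. Finally, we may assume that $1_{S_n}\to\mu$ weak-$*$ in $L^\infty(Q_1)$. Then $\mu\ge0$ vanishes a.e.\ outside $K$, and $\int\mu\ge\theta$.

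Consider any sequence $w_n$ which is bounded in $W^{1,2}(K_n)$, extended by zero to $Q_1$. By \eqref{sobolev} and $|K_n|\ge\theta$ it is bounded in $L^4(Q_1)$, so no $L^2$-mass can concentrate near $\partial K$. By Rellich's theorem inside $K$, a subsequence converges to some $w$ strongly in $L^2(Q_1)$ and weakly in $W^{1,2}_{\rm loc}(K)$. In particular, $\int_{S_n}w_n^2\to\int\mu w^2$.

If \eqref{loc1} fails, normalize $\|u_n\|_{1,2}=1$. Then $\|u_n\|_{L^2(K_n)}>\varepsilon$, while $\|u_n\|_{L^2(S_n)}$ and $\|(\mathcal L_n-\lambda_n)u_n\|_{L^2(K_n)}$ tend to $0$. By (G), a limit $u$ solves $\mathcal Lu=\lambda u$ in $K$. It satisfies $u\ne0$ and $\int\mu u^2=0$, contradicting Lemma~\ref{zeros}(b).

If \eqref{loc2} fails, normalize $\|u_n\|_{1,2}+\|\mathcal L_nu_n\|_{1,2}=1$. Along a subsequence, $u_n\to u$ and $\mathcal L_nu_n\to h$, and $\mathcal Lu=h$ by (G). Now $\int\mu u^2=0$ and $\int\mu h^2\ge\varepsilon^2$, contradicting Lemma~\ref{zeros}(a).
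\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
All constants below depend only on $\theta$, $\Lambda$, $E$ and the indicated parameters. Let $u\in\cH_E$. Then $\|u\|_{1,2}+\|Hu\|_{1,2}\le(1+E)^{3/2}\|u\|$. Apply Proposition~\ref{compact}, after translation, to $K=K_1(z)$ and $S=B\cap K_1(z)$, then square and sum over $z\in\Sigma$. From \eqref{loc1}, with $\varepsilon$ small enough to absorb the first term, we get $N_0$ such that
\begin{equation}\label{glob1}
\|u\|\le N_0\big(\|1_Bu\|+\|(H-\lambda)u\|\big)\quad\mbox{for all }\lambda\in[0,E].
\end{equation}
From \eqref{loc2} we get, for every $\varepsilon>0$,
\begin{equation}\label{glob2}
\|1_BHu\|\le\varepsilon\|u\|+N(\varepsilon)\|1_Bu\| .
\end{equation}

Consider the set of real $\varphi\in C[0,E]$ for which, given any $\varepsilon>0$, there is $N(\varepsilon,\varphi)$ such that
\begin{equation}\label{glob3}
\|1_B\varphi(H)u\|\le\varepsilon\|u\|+N(\varepsilon,\varphi)\|1_Bu\|
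\end{equation}
for all admissible $G$, $B$, $\ba$ and all $u\in\cH_E$. This set is a closed subspace of $C[0,E]$ and contains the constants. Applying \eqref{glob2} to $\varphi(H)u$ shows that it is stable under multiplication by the independent variable. By the Weierstrass theorem, \eqref{glob3} therefore holds for every real $\varphi\in C[0,E]$.

Choose a continuous partition of unity $\varphi_1,\dots,\varphi_m$ on $[0,E]$ such that each $\varphi_i$ is supported within distance $1/(2N_0)$ of a point $\lambda_i\in[0,E]$. Let $f\in\cH_E$. Then \eqref{glob1}, with $u=\varphi_i(H)f$ and $\lambda=\lambda_i$, gives $\|\varphi_i(H)f\|\le2N_0\|1_B\varphi_i(H)f\|$. Hence, by \eqref{glob3},
\[
\|f\|\le\sum_{i=1}^m\|\varphi_i(H)f\|\le2N_0m\varepsilon\|f\|+2N_0\sum_{i=1}^mN(\varepsilon,\varphi_i)\,\|1_Bf\| .
\]
The choice $\varepsilon=1/(4N_0m)$ finishes the proof.
\end{proof}

\appendix

\section{Sobolev inequalities on convex sets}\label{app}

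Inequality \eqref{sobolev} is well known. Since we rely on its uniformity in $K$, and on the growth in $s$ for $m=2$, we recall the argument.

By John's ellipsoid theorem, $K=x_0+AK'$ with an invertible matrix $A$ and a convex set $K'$ lying between the open balls of radii $1$ and $m$ about the origin. In particular $\|A\|\le D$. The substitution $v(y)=u(x_0+Ay)$ preserves mean values, and $|\nabla v(y)|\le D|\nabla u(x_0+Ay)|$. So it suffices to treat $K'$. There, by \cite[Lemma~7.16]{GT},
\[
|v(y)-\av{v}_{K'}|\le C_m\int_{K'}|y-y'|^{1-m}|\nabla v(y')|\,dy'\quad\mbox{for a.e.\ }y\in K'.
\]
For $m=1$ the claim is immediate, and for $m\ge3$ it follows from the Hardy--Littlewood--Sobolev inequality. For $m=2$ use Young's inequality with $1/t=1/2+1/s$. Since $2-t=4/(s+2)$, the norm of $|y|^{-1}$ in $L^t(B_4(0))$ is at most $C(s+2)^{1/2+1/s}\le C\sqrt s$.

\end{document}
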